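\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{theorem}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\hull}[2]{\langle #1 \rangle_{#2}}

\begin{document}

\title[Eventually constant sequences form a testing ring in $L$]{Eventually constant sequences form a testing ring in $L$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16D40, 03E35. Secondary: 16E50, 03E45.}
\keywords{Dual Baer Criterion, Faith's problem, Jensen-functions, projective module, $R$-projective module, singular compactness.}

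\begin{abstract}
Faith asked over which rings $R$ all $R$-projective modules are projective. Trlifaj showed that under V = L this holds for the non-perfect ring of eventually constant sequences over a field of cardinality $\leq 2^{\omega}$, and deduced that Faith's problem is undecidable in ZFC.

We give a short proof of Trlifaj's theorem that uses only linear algebra and Jensen's Diamond. The projectivity of a module over this ring is witnessed by one linear operator, and the witness passes to invariant subquotients. This observation replaces both the structure theory of the ring and the appeal to Shelah's Singular Compactness Theorem. We also remove the bound on the cardinality of the field.
\end{abstract}

\maketitle

\section{Introduction}

A right module $M$ over a ring $R$ is \emph{$R$-projective} if, for every right ideal $I$, all homomorphisms $M \to R/I$ lift to $R$. Following \cite{AIPY}, we call $R$ right \emph{testing} if it satisfies the dual of Baer's Criterion, that is, if its $R$-projective right modules are projective. Faith \cite[p.~175]{F} asked for a description of these rings.

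They include the right perfect rings, by a theorem of Sandomierski \cite{S}. It is consistent with ZFC + GCH that there are no others: as pointed out in \cite{AIPY}, this follows from \cite{ES} and \cite[Lemma 2.4]{T1}. In the opposite direction, Trlifaj \cite[Theorem 3.3]{T2} proved that V = L makes the ring of eventually constant sequences over a field of cardinality $\leq 2^\omega$ testing. He later treated larger classes of semiartinian regular rings of cardinality $\leq 2^\omega$, first under the Diamond \cite{T3}, and then under the Weak Diamond and CH \cite{T4}.

The proof in \cite{T2} is an induction on the number of generators of a module. It rests on a description of the ideals and simple modules of the ring, and it imports the countable and the singular cases from \cite[Lemma 3.4 and Corollary 3.11]{T1}. The singular case is an instance of Shelah's Singular Compactness Theorem \cite{Sh2}, which is also invoked in \cite{T4}; see \cite{E} for a proof of that theorem for modules.

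Our proof needs none of these results. In Section \ref{operators}, we show that a module is projective exactly when it carries a linear operator of a certain kind (Lemma \ref{criterion}). Such an operator is inherited by invariant subquotients, and invariant submodules are closed under sums and unions of chains. So the chains needed in the countable and singular cases are obtained just by generating invariant submodules. No direct sum decompositions, purity conditions or games have to be tracked, and the chains are automatically continuous. In Section \ref{consistency}, we add the regular case and obtain Trlifaj's theorem (Theorem \ref{main}). We then extend it to all fields (Corollary \ref{allfields}).

Several of the ideas are older. Lemma \ref{countable} is an analogue of Hill's theorem on countable unions of free pure subgroups \cite{H}, and its filtration is in the style of Kaplansky \cite{K}. A reduction of singular compactness for abelian groups to Hill's theorem, by a construction in $\omega$ stages, was sketched by Shelah in \cite[Remark 1.2(5)]{Sh3}; Lemma \ref{singular} has the same plan. The regular case is a shortened form of the argument of \cite{T2}, whose pattern goes back to \cite{Sh1}. What we add is the operator criterion and the elementary treatment that it allows.

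\section{Projectivity and linear operators}\label{operators}

This section is in ZFC. Throughout, $K$ is a field, $\dim$ is dimension over $K$, and `almost all' means all but finitely many.

\begin{definition}\label{ring}
Let $R \subseteq K^\omega$ be the $K$-algebra of eventually constant sequences. It has the basis $\{1\} \cup \{ e_i \mid i < \omega \}$, where $e_i$ is the characteristic function of $\{ i \}$. Let $J$ be the ideal spanned by the $e_i$, and let $\pi : R \to S = R/J$ be the projection. We identify $S$ with $K$, so that $\pi$ takes a sequence to its eventual value.

A \emph{lift} of a homomorphism $f : M \to S$ is a homomorphism $x : M \to R$ with $\pi x = f$. The module $M$ is \emph{$\pi$-projective} if every such $f$ has a lift. In particular, $R$-projective modules are $\pi$-projective.
\end{definition}

We will use the following immediate facts about a module $M$ and a submodule $N \subseteq M$.
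\begin{enumerate}
\item[(a)] $MJ = \bigoplus_{i < \omega} Me_i$ is a direct sum of copies of the modules $e_iR = Ke_i$, so it is projective.
\item[(b)] $N \cap MJ = NJ$, because each $m \in MJ$ equals $m(e_0 + \dots + e_n)$ for some $n$.
\item[(c)] The homomorphisms $M \to S$ are the linear forms on $M/MJ$. By (b), $N/NJ$ embeds in $M/MJ$, so each homomorphism $N \to S$ extends to $M$. Hence $N$ is $\pi$-projective if $M$ is.
\item[(d)] If $M$ is the union of a continuous well-ordered chain of submodules that starts at $0$ and has projective consecutive factors, then $M$ is isomorphic to the direct sum of these factors, so it is projective.
\end{enumerate}

Our basic question is whether $m$ can be read off, modulo $MJ$, from almost every one of its components $me_i$.

\begin{definition}\label{recover}
An \emph{operator} on a module $M$ is a $K$-linear map $\psi : M \to M$. It \emph{recovers} an element $m \in M$ if
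\[
\psi(me_i) - m \in MJ \quad \text{for almost all } i < \omega .
\]
The elements recovered by $\psi$ form a subspace of $M$.
\end{definition}

\begin{lemma}\label{criterion}
\begin{enumerate}
\item A module $M$ is projective if and only if some operator on $M$ recovers all elements of $M$.
\item Finitely generated $\pi$-projective modules are projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V = M/MJ$, and write $\overline{m} = m + MJ$. Let $F$ be the module of eventually constant sequences in $V$. It is free, since the constant sequences given by a $K$-basis of $V$ form an $R$-basis of $F$. Taking eventual values is an epimorphism $\lambda : F \to V$ with kernel $FJ$. We claim that $M$ is projective if and only if
\begin{equation}\tag{$*$}
\text{there is a homomorphism } x : M \to F \text{ with } \lambda x(m) = \overline{m} \text{ for all } m \in M.
\end{equation}
Necessity is clear. Given such an $x$, we have $\Ker x \subseteq MJ$ and $F = \im x + FJ$. Thus both $N = \Ker x$ and $N = F/\im x$ satisfy $N = NJ$, and they are projective by (a). Therefore $\im x$ is a direct summand of $F$, and $M \cong \Ker x \oplus \im x$ is projective.

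(1) If $\psi$ recovers all elements of $M$, put $x(m) = \bigl(\overline{\psi(me_i)}\bigr)_{i < \omega}$. This sequence has eventual value $\overline m$. The map $x$ is $K$-linear and commutes with each $e_i$, so it satisfies $(*)$. Conversely, let $x$ satisfy $(*)$. The sum of the $Me_i$ being direct, there is an operator $\psi$ such that $\overline{\psi(u)} = x(u)_i$ for all $i < \omega$ and $u \in Me_i$. For each $m \in M$, we get $\overline{\psi(me_i)} = x(me_i)_i = x(m)_i$, and this is $\overline m$ for almost all $i$.

(2) Here $d = \dim V$ is finite, and $\lambda$ is isomorphic to $\pi^d : R^d \to S^d$. Lifting the $d$ coordinates of $M \to V$ gives $(*)$.
\end{proof}

Operators are convenient because they can be moved in both directions:
\begin{enumerate}
\item[(e)] If $P \subseteq M$ is a projective submodule, then some operator on $M$ recovers all elements of $P$: extend linearly the operator on $P$ given by Lemma \ref{criterion}.
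\item[(f)] If $X \subseteq Y$ are $\psi$-invariant submodules of $M$ and $\psi$ recovers $m \in Y$, then the operator induced on $Y/X$ recovers $m + X$, since $Y \cap MJ = YJ$.
\end{enumerate}

For a subset $G \subseteq M$ and a set $\Psi$ of operators on $M$, let $\hull{G}{\Psi}$ be the least $\Psi$-invariant submodule containing $G$. It is spanned by the images of the elements of $G$ under finite compositions of members of $\Psi$ and multiplications by the $e_i$. So it commutes with unions of chains in either argument, and
\[
\dim \hull{G}{\Psi} \leq \card G + \card \Psi + \aleph_0 .
\]

\begin{lemma}\label{countable}
Let $\psi_n$ $(n < \omega)$ be operators on $M$ such that each element of $M$ is recovered by $\psi_n$ for almost all $n$. Then $M$ is projective.
\end{lemma}

\begin{proof}
Let $\Psi = \{ \psi_n \mid n < \omega \}$, and enumerate $M$ as $\{ m_\beta \mid \beta < \delta \}$. The submodules $X_\alpha = \hull{\{ m_\beta \mid \beta < \alpha \}}{\Psi}$ $(\alpha \leq \delta)$ form a continuous chain from $0$ to $M$. Each factor $X_{\alpha+1}/X_\alpha$ has countable dimension, and inherits the hypothesis by (f). By (d), we may therefore assume that $M$ is spanned by a sequence $q_0, q_1, \dots$

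For each $j < \omega$, some $\varphi_j \in \Psi$ recovers $q_0, \dots, q_j$. Choose $k_0 < k_1 < \cdots$ so that $\varphi_j(q_l e_i) - q_l \in MJ$ whenever $l \leq j$ and $i \geq k_j$. Let $\psi$ be an operator that agrees with $\varphi_j$ on $Me_i$ whenever $k_j \leq i < k_{j+1}$. Then $\psi(q_l e_i) - q_l \in MJ$ for all $i \geq k_l$. So $\psi$ recovers every $q_l$, hence every element of $M$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{lemma}\label{singular}
Suppose that $\kappa = \dim M$ is a singular cardinal and that all submodules of $M$ of dimension $< \kappa$ are projective. Then $M$ is projective.
\end{lemma}

\begin{proof}
Let $\mu = \cf \kappa < \kappa$. Write a $K$-basis of $M$ as the union of a continuous chain $( G_\xi \mid \xi < \mu )$ of sets of cardinality $< \kappa$, with $G_0 = \emptyset$.

We define sets $\Psi_0 \subseteq \Psi_1 \subseteq \cdots$ of at most $\mu$ operators each, starting with $\Psi_0 = \emptyset$. Given $\Psi_n$, each $\hull{G_\xi}{\Psi_n}$ has dimension $< \kappa$. So by (e), some operator $\psi_{\xi,n}$ on $M$ recovers all its elements. Put $\Psi_{n+1} = \Psi_n \cup \{ \psi_{\xi,n} \mid \xi < \mu \}$.

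Let $\Psi = \bigcup_{n < \omega} \Psi_n$. The $\Psi$-invariant submodules
\[
A_\xi = \hull{G_\xi}{\Psi} = \bigcup_{n < \omega} \hull{G_\xi}{\Psi_n} \qquad (\xi < \mu)
\]
form a continuous chain that starts at $0$ and has union $M$. Each element of $A_{\xi+1}$ is recovered by $\psi_{\xi+1,n}$ for almost all $n$. By (f) and Lemma \ref{countable}, $A_{\xi+1}/A_\xi$ is projective. By (d), so is $M$.
\end{proof}

\section{The Dual Baer Criterion in the constructible universe}\label{consistency}

We use two consequences of V = L. One is $2^\omega = \aleph_1$. The other is Jensen's Diamond \cite{J}, in the following standard form (see \cite[Theorem 18.9]{GT} or \cite[\S 2]{T3}).

\begin{theorem}\label{jensen}
Assume V = L. Let $E$ be a stationary subset of a regular uncountable cardinal $\kappa$. Let $G$ be the union of a continuous chain $( G_\alpha \mid \alpha < \kappa )$ of sets of cardinality $< \kappa$, and let $B$ be a non-empty set of cardinality $\leq \kappa$. Then there are maps $c_\alpha : G_\alpha \to B$ $(\alpha \in E)$ such that every map $c : G \to B$ satisfies $c \restriction G_\alpha = c_\alpha$ for stationarily many $\alpha \in E$.
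\end{theorem}

We are ready for the theorem of \cite{T2}.

\begin{theorem}\label{main}
Assume V = L, and let $\card K \leq 2^\omega$. Then every $\pi$-projective module, and so every $R$-projective module, is projective.
\end{theorem}

\begin{proof}
Let $M$ be $\pi$-projective. We argue by induction on $\kappa = \dim M$. By (c), all submodules of $M$ are $\pi$-projective.

If $\kappa \leq \aleph_0$, then $M$ is the union of a chain $P_0 \subseteq P_1 \subseteq \cdots$ of finitely generated submodules. These are projective by Lemma \ref{criterion}(2), so $M$ is projective by (e) and Lemma \ref{countable}. If $\kappa$ is singular, then Lemma \ref{singular} applies.

Let $\kappa$ be regular and uncountable, and let $\{ m_\alpha \mid \alpha < \kappa \}$ span $M$. We build a continuous chain $( M_\alpha \mid \alpha < \kappa )$ with $M_0 = 0$. For $M_{\alpha+1}$ we take a submodule of dimension $< \kappa$ containing $M_\alpha$ and $m_\alpha$, chosen if possible so that $M_{\alpha+1}/M_\alpha$ is not $\pi$-projective. Let $E$ be the set of those $\alpha$ for which this is possible.

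If $\alpha \notin E$ and $\alpha < \beta < \kappa$, then $M_\beta/M_\alpha$ is $\pi$-projective, so it is projective by induction. Also, $0 \notin E$. Thus if $E$ is not stationary, we can apply (d) to $( M_\alpha \mid \alpha \in C )$, where $C$ is a closed unbounded set that contains $0$ and misses $E$, and we are done.

Suppose that $E$ is stationary. For each $\alpha \in E$, fix a homomorphism $f_\alpha : M_{\alpha+1} \to S$ that vanishes on $M_\alpha$ but has no lift vanishing on $M_\alpha$. Choose $K$-bases $G_\alpha$ of the $M_\alpha$ forming a continuous chain. Since $\card R \leq \aleph_1 \leq \kappa$, Theorem \ref{jensen} provides maps $c_\alpha : G_\alpha \to R$ $(\alpha \in E)$.

We define a continuous chain of homomorphisms $g_\alpha : M_\alpha \to S$, starting with $g_0 = 0$. Given $g_\alpha$, extend it to $h : M_{\alpha+1} \to S$ by (c). If $\alpha \notin E$, put $g_{\alpha+1} = h$. If $\alpha \in E$, then $h$ and $h + f_\alpha$ cannot both have lifts extending $c_\alpha$, for the difference of these would be a lift of $f_\alpha$ vanishing on $M_\alpha$. Let $g_{\alpha+1}$ be one of the two that has no lift extending $c_\alpha$.

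Since $M$ is $\pi$-projective, $\bigcup_{\alpha < \kappa} g_\alpha$ has a lift $x : M \to R$. For some $\alpha \in E$, we have $x \restriction G_\alpha = c_\alpha$. Then $x \restriction M_{\alpha+1}$ is a lift of $g_{\alpha+1}$ extending $c_\alpha$, a contradiction.
\end{proof}

The size of $K$ entered only through the inequality $\card R \leq \kappa$, and this can always be arranged by passing to a subfield.

\begin{corollary}\label{allfields}
Assume V = L. Then $R$ is testing for every field $K$.
\end{corollary}

\begin{proof}
We run the induction above for all fields at once. Only the case of a $\pi$-projective module $M$ of regular uncountable dimension $\kappa$ needs attention.

Fix a $K$-basis $G$ of $M$. The coordinates of the vectors $be_i$ $(b \in G,\ i < \omega)$ generate a subfield $K_0 \subseteq K$ of cardinality $\leq \kappa$. Let $R_0$ and $\pi_0$ be as in Definition \ref{ring} for the field $K_0$. The $K_0$-span $N$ of $G$ is an $R_0$-module, and
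\[
M \cong N \otimes_{K_0} K \cong N \otimes_{R_0} R .
\]
Let $\tau : K \to K_0$ be a $K_0$-linear retraction. An $R_0$-homomorphism $f : N \to K_0$ extends by scalars to an $R$-homomorphism $M \to K$, which has a lift $x : M \to R$. Applying $\tau$ to every term of $x(m)$, for $m \in N$, gives a lift $N \to R_0$ of $f$. So $N$ is $\pi_0$-projective. As $\card R_0 \leq \kappa$, the proof of Theorem \ref{main} shows that $N$ is projective over $R_0$. Hence $M$ is projective over $R$.
\end{proof}

Finally, we recover the conclusion of \cite{T2} about Faith's problem.

\begin{corollary}\label{undecidable}
If ZFC is consistent, then ZFC + GCH does not decide whether every right testing ring is right perfect.
\end{corollary}

\begin{proof}
The ring $R$ is not perfect, since the $e_i$ are infinitely many non-zero orthogonal idempotents. So under V = L, Theorem \ref{main} with $K = \mathbb Q$ gives a testing ring that is not perfect. The consistency with ZFC + GCH of the statement that all right testing rings are right perfect is the result of \cite{ES}, \cite{T1} and \cite{AIPY} quoted in the Introduction.
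\end{proof}

\end{document}
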